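\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\E}{\mathbb E}
\newcommand{\cD}{\mathcal D}
\newcommand{\cV}{\mathcal V}
\newcommand{\cA}{\mathcal A}
\newcommand{\BL}{B_{\mathcal L}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\diag}{\operatorname{diag}}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}

\title{The critical magnetic field of relativistic hydrogenic atoms\\ to all orders in the nuclear charge}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the critical magnetic field of the Dirac--Coulomb operator for small nuclear charge, with an exponentially small relative error. The result follows from a quantization rule for strong fields, in which all higher Landau levels enter through a single analytic phase shift. The rule also locates the excited levels and the fields at which they leave the gap.
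\end{abstract}

\noindent{\small\sl AMS classification.} {\small 81Q10, 35Q40, 35P20; 34L40, 81V45}

\section{Introduction}

This paper concerns the field strength at which the ground state of a relativistic hydrogenic atom leaves the spectral gap. We work with the three dimensional Dirac operator and keep all Landau levels.

\medskip
For a nucleus of charge $Z$ in a constant field $B$ along the third axis, the Hamiltonian is
\begin{equation}\label{H}
H_B-\frac\nu{|x|}\,,\qquad H_B=\begin{pmatrix}1&P_B\\P_B&-1\end{pmatrix},\qquad P_B=\sigma\cdot(-i\nabla-A_B)\,,\qquad A_B=\frac B2\,(-x_2,x_1,0)\,.
\end{equation}
Here $\nu=Z\alpha\in(0,1)$, the $\sigma_j$ are the Pauli matrices, and the unit of $B$ is about $4.4\times10^9$ Tesla. The essential spectrum is $\R\setminus(-1,1)$. The ground state energy $\lambda_1(\nu,B)$ reaches $-1$ at a finite field $B(\nu)$, called the critical field. Dolbeault, Esteban and Loss \cite{DEL1} proved that $4/(5\nu^2)\le B(\nu)\le e^{C/\nu^2}$ and that
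\begin{equation}\label{old}
\lim_{\nu\to0}\,\nu\log B(\nu)=\pi\,.
\end{equation}
This determines $B(\nu)$ up to a factor $e^{o(1/\nu)}$. In \cite{DEL2} they characterized $B(\nu)$ by a linear eigenvalue problem and compared it with the field $\BL(\nu)$ obtained from trial functions in the lowest Landau level. They showed that $\log\BL/\log B\to1$ as $\nu\to0$, and left open whether $\BL/B$ has a finite limit. We know of no sharper rigorous asymptotics.

More is known in the adiabatic approximation, where the higher Landau levels are discarded. By formal matching, Oraevskii, Rez and Semikoz \cite{ORS} obtained a quantization rule for this model and the critical field
\begin{equation}\label{ORS}
B_{\rm ad}(\nu)=2\nu^2\exp\Big(-\gamma+\frac{\pi-2\arg\Gamma(1+2i\nu)}\nu\Big),
\end{equation}
where $\gamma$ is Euler's constant; see also \cite[Eqs.~(14) and (20)]{GMV}. Briet, Brummelhuis and Duclos \cite{BBD} showed that the eigenvalues of the adiabatic model descend one after another into the lower continuum, roughly periodically in $\log B$.

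\medskip
Our main result, Theorem~\ref{main}, is that
\begin{equation}\label{new}
B(\nu)=B_{\rm ad}(\nu)\;e^{-\delta_0(\nu)/\nu}\,\Big(1+O\big(\nu^{-1}e^{-\pi/(2\nu)}\big)\Big)\qquad\text{as }\nu\to0\,.
\end{equation}
The function $\delta_0$ is the phase shift of a massless scattering problem which does not involve $B$. It is odd and real analytic on $[-\frac25,\frac25]$, and $\delta_0(\nu)=c_0\,\nu^3+O(\nu^5)$, with a constant $c_0>0$ given in \eqref{c}. Thus $\log B(\nu)-\pi/\nu-2\log\nu$ equals a convergent power series in $\nu^2$, up to an exponentially small remainder. In particular
\[
B(\nu)=2\,e^{3\gamma}\,\nu^2\,e^{\pi/\nu}\,\Big(1-\big(\tfrac{16}3\,\zeta(3)+c_0\big)\,\nu^2+O(\nu^4)\Big).
\]
So \eqref{ORS} is correct to leading order for the full operator, and is too large at relative order $\nu^2$. We also prove that $\BL(\nu)/B(\nu)\to1$, which settles the question of \cite{DEL2}.

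\medskip
Formula \eqref{new} comes from a statement on energy levels. For an integer $\ell\ge0$ put $\gamma_\ell=\gamma-\sum_{j=1}^\ell1/j$, and for $\lambda\in(-1,1)$ define
\begin{equation}\label{Theta}
\begin{split}
\Theta_\ell(\lambda,\nu,B)={}&\nu\log\frac B{2(1-\lambda^2)}+\nu\gamma_\ell+\arccos(-\lambda)\\
&+2\arg\Gamma(1+2i\nu)-2\arg\Gamma\Big(1-\frac{\nu\lambda}{\sqrt{1-\lambda^2}}+i\nu\Big).
\end{split}
\end{equation}
Throughout, $\arg\Gamma$ is the imaginary part of the principal branch of $\log\Gamma$. Up to elementary transformations, $\Theta_0$ is the phase in the rule of \cite{ORS}. Theorem~\ref{levels} states that, for $\nu\le2/5$ and away from $\lambda=1$, the $n$-th level of angular momentum $\ell+\frac12$ lies within $O(\nu B^{-1/2})$ of the solution of
\[
\Theta_\ell(\lambda,\nu,B)+\delta_\ell(\nu)=n\pi\,.
\]
Theorem~\ref{fields} gives the field at which this level reaches $-1$. The restriction $\nu\le2/5$, that is $Z\le54$, comes from a norm estimate. We make no claim on these levels for larger $\nu$, and we do not compute the constants in the remainders.

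\medskip
As for the method, \cite{DEL1} absorbs the coupling between Landau levels into a change of $\nu$ by $\pm\nu^{3/2}$, which changes $\log B(\nu)$ by an amount of order $\nu^{-1/2}$. We eliminate the higher levels exactly. This is a Feshbach reduction, as used by Brummelhuis and Duclos \cite{BD} for nonrelativistic atoms. We apply it to the Birman--Schwinger operator, whose use for Dirac--Coulomb problems is described in \cite{ELS}. What remains is a one dimensional Dirac operator with a nonlocal correction of short range. It is well known that a narrow electrostatic potential acts on such an operator by a phase \cite{Se}. We show that the nonlocal term does the same, and we count the levels with Pr\"ufer angles \cite{W}.

\section{Energy levels and critical fields}

In this section we define the levels and describe them by means of a bounded operator.

\subsection{Min--max levels}

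Following \cite{DES,DEL1}, for $\phi\in C_0^\infty(\R^3,\C^2)$ and $\lambda>-1$ let
\[
J[\phi,\lambda,\nu,B]=\int_{\R^3}\Big(\frac{|P_B\phi|^2}{1+\lambda+\nu/|x|}+\Big(1-\lambda-\frac\nu{|x|}\Big)|\phi|^2\Big)\,dx\,.
\]
This form decreases with $\lambda$. It splits over the sectors $\ell\in\mathbb Z$ on which $-i(x_1\partial_2-x_2\partial_1)+\sigma_3/2$ equals $\ell+\frac12$. Let $N_\ell(\lambda,\nu,B)$ be the maximal dimension of a subspace of the sector $\ell$ on which $J$ is negative definite. For $n\ge1$ set
\[
\lambda_{\ell,n}(\nu,B)=\inf\{\lambda\in(-1,1):N_\ell(\lambda,\nu,B)\ge n\}\,,\qquad B_{\ell,n}(\nu)=\inf\{B>0:\lambda_{\ell,n}(\nu,B)=-1\}\,,
\]
with $\lambda_{\ell,n}=1$ if the first set is empty. A level that has left the gap has the value $-1$ and keeps its index. The ground state energy of \cite{DEL1} is $\lambda_1=\inf_\ell\lambda_{\ell,1}$.

The next lemma is the scaling argument of \cite[Section 2.2]{DEL1}.

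\begin{lemma}\label{scaling}
If $\theta>1$, then $1+\lambda_{\ell,n}(\nu,\theta^2B)\le\theta\,\big(1+\lambda_{\ell,n}(\nu,B)\big)$.
\end{lemma}

\begin{proof}
With $\phi_\theta=\theta^{3/2}\phi(\theta\,\cdot)$ and $1+\lambda'=\theta(1+\lambda)$, one has
\[
J[\phi_\theta,\lambda',\nu,\theta^2B]=\theta\,J[\phi,\lambda,\nu,B]-2(\theta-1)\|\phi\|^2\,.\qedhere
\]
\end{proof}

Hence a level which equals $-1$ at some field does so at all larger fields. The same inequality holds for $\lambda_1$. It shows that the critical field of \cite{DEL1}, defined there as $\inf\{B:\lim_{b\nearrow B}\lambda_1(\nu,b)=-1\}$, is
\[
B(\nu)=\inf\{B>0:\lambda_1(\nu,B)=-1\}\,.
\]

\subsection{Landau levels}

From now on $0<\nu\le2/5$, $B\ge400$ and $\lambda\in(-1,1)$. We measure lengths in units of $B^{-1/2}$ and write
\[
m=B^{-1/2},\quad E=m\lambda,\quad P=P_1,\quad x=(x_\perp,z),\quad s=|x_\perp|,\quad r=|x|,\quad W=1/r\,.
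\]
Let $\tau_j$ be the Pauli matrices acting on the pair of upper and lower components. Then $\lambda$ is an eigenvalue of \eqref{H} if and only if $E$ is an eigenvalue of $D-\nu W$, where $D=\tau_1P+m\tau_3$. Up to a positive factor, $J$ becomes
\[
\mathfrak a[\phi]-\nu\,\langle\phi,W\phi\rangle\,,\qquad\mathfrak a[\phi]=\int_{\R^3}\Big(\frac{|P\phi|^2}{m+E+\nu W}+(m-E)\,|\phi|^2\Big)dx\,.
\]

The operator $P$ is selfadjoint on $\cD=\{\phi\in L^2:(-i\nabla-A_1)\phi\in L^2\}$, it has $C_0^\infty$ as a core, and $P^2=(-i\nabla-A_1)^2-\sigma_3$. The inequalities $W^2\le-4\Delta$ of Hardy and $W\le\frac\pi2\sqrt{-\Delta}$ of Kato \cite[V.5.4]{K} remain true with a magnetic field. This follows from the diamagnetic inequality for the heat semigroup \cite{AHS}, together with subordination in the second case. Since the square root is operator monotone,
\begin{equation}\label{HK}
W^2\le4\,(P^2+1)\,,\qquad W\le\frac\pi2\sqrt{P^2+1}\,.
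\end{equation}
In particular $D-\nu W$ is selfadjoint on $\cD^2$, by the Kato--Rellich theorem.

Write $P=-i\sigma_3\partial_z+L$. The transverse operator $L$ anticommutes with $\sigma_3$. The spectrum of $L^2$ is $\{0,2,4,\dots\}$, and its kernel in $L^2(\R^2,\C^2)$ has the orthonormal basis
\[
\phi_\ell=(2^{\ell+1}\pi\,\ell!)^{-1/2}\,(x_1+ix_2)^\ell\,e^{-s^2/4}\binom10\,,\qquad\ell\ge0\,,
\]
with $\phi_\ell$ in the sector $\ell$; see \cite[Section 7.1.3]{T}. Let $\Pi$ be the projection on the kernel of $L$ and $\Pi^c=1-\Pi$. Both commute with $P$, and $|P|\ge\sqrt2$ on the range of $\Pi^c$. Define, as bounded extensions,
\[
X=\nu\,W^{1/2}(D-E)^{-1}W^{1/2},\qquad S=W^{1/2}(D-E)^{-1}\Pi^c\,W^{1/2},\qquad T=W^{1/2}P^{-1}\Pi^c\,W^{1/2}.
\]

\begin{lemma}\label{S}
One has $\|S\|\le2$, $\|T\|\le2$ and $\|S-\tau_1T\|\le Cm$, with an absolute constant $C$.
\end{lemma}

\begin{proof}
On the range of $\Pi^c$ we have $P^2+1\le\frac32P^2$. By \eqref{HK},
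\[
\|W^{1/2}|P|^{-1/2}\Pi^c\|^2\le\frac\pi2\sqrt{3/2}<1.924\,.
\]
On the same range $|D-E|\ge|P|-m$. Therefore $|P|(D-E)^{-1}$ has norm at most $(1-m/\sqrt2)^{-1}<1.037$ there, and it differs from $\tau_1\sgn P$ by $O(m)$. Since $|P|$ commutes with $D$, the three bounds follow.
\end{proof}

In a sector $\ell\ge0$, the range of $\Pi$ consists of the functions $f(z)\,\phi_\ell(x_\perp)$ with $f\in L^2(\R,\C^2)$. On these $D$ acts as $d=-i\tau_1\partial_z+m\tau_3$. Put $Y_0f=W^{1/2}f\phi_\ell$. Then $Y_0^*Y_0$ is the multiplication by $a_\ell(z)=\int W|\phi_\ell|^2dx_\perp$, which is bounded and tends to $0$ at infinity. In this sector
\begin{equation}\label{split}
X=\nu S+\nu\,Y_0\,(d-E)^{-1}Y_0^*\,,
\end{equation}
and the last term is compact. So the essential spectrum of $X$ in the sector lies in $[-\frac45,\frac45]$. In a sector $\ell<0$ we simply have $X=\nu S$.

\subsection{A Birman--Schwinger characterization}

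For a bounded selfadjoint operator $A$, let $\mu_n(A)=\sup_{\dim F=n}\min_{u\in F,\,\|u\|=1}\langle u,Au\rangle$. We say that two numbers have the same sign if both are positive, both are negative, or both vanish. Let $X_\ell$ be the restriction of $X$ to the sector $\ell$.

\begin{proposition}\label{BS}
If $\ell<0$, then $N_\ell=0$. If $\ell\ge0$, then $\mu_n(X_\ell)-1$ has the same sign as $\lambda-\lambda_{\ell,n}$. The levels $\lambda_{\ell,n}$ lying in $(-1,1)$ are exactly the eigenvalues of \eqref{H} in the gap and in the sector $\ell$.
\end{proposition}

\begin{proof}
We work in one sector and first show that $N_\ell$ is the negative index of $1-X$. Let $V=\nu W$ and write $X=(X_{ij})$ in upper and lower components. Since
\[
X_{22}=-(m-E)\,V^{1/2}(P^2+m^2-E^2)^{-1}V^{1/2}\le0\,,
\]
the operator $1-X$ has the same negative index as $1-X'$, where $X'=X_{11}+X_{12}(1-X_{22})^{-1}X_{21}$.

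The operator $D'=D-E-\diag(0,V)$ is selfadjoint on $\cD^2$. It is invertible, because $\Re\langle\tau_3\psi,D'\psi\rangle\ge(m-|E|)\|\psi\|^2$. For $u_1$ in the domain of $V^{1/2}$, let $(\phi,\chi)=D'^{-1}(V^{1/2}u_1,0)$ and $u_2=V^{1/2}\chi$. Then $V^{1/2}(\phi,\chi)=X(u_1,u_2)$, and therefore $V^{1/2}\phi=X'u_1$. Moreover $\chi=(m+E+V)^{-1}P\phi$, so that
\[
\mathfrak a[\phi',\phi]=\langle V^{1/2}\phi',u_1\rangle\qquad\text{for all }\phi'\in\cD\,.
\]
In particular $\mathfrak a[\phi]\le\|X'\|\,\|u_1\|^2$. Hence $\iota:\phi'\mapsto V^{1/2}\phi'$ extends to a bounded map from the completion of $(\cD,\mathfrak a)$ to $L^2$, with $\iota^*u_1=\phi$ and $\iota\iota^*=X'$. The form $J$ is that of $1-\iota^*\iota$, and $C_0^\infty$ is dense in the completion. As $1-\iota^*\iota$ and $1-\iota\iota^*$ have the same negative index, our claim follows.

Thus $N_\ell\ge n$ if and only if $\mu_n(X_\ell)>1$, which never happens for $\ell<0$. The operator $X$ is norm continuous in $(m,E)$. Its derivative in $E$ is $V^{1/2}(D-E)^{-2}V^{1/2}$, which is positive and injective. So $\mu_n(X_\ell)$ is continuous and nondecreasing in $\lambda$, and it is strictly increasing where it exceeds $4/5$. This gives the statement on signs.

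Finally, $\psi\mapsto u=V^{1/2}\psi$ is a bijection from $\ker(D-V-E)$ to $\ker(1-X)$. Indeed, if $u=Xu$, then $\psi=(D-E)^{-1}V^{1/2}u\in L^2$ is orthogonal to $(D-V-E)\,\cD^2$, and so belongs to the kernel of this selfadjoint operator.
\end{proof}

\section{Asymptotics in strong magnetic fields}

We fix $\ell\ge0$ and $\Lambda\ge1$, and we assume that
\begin{equation}\label{range}
-1<\lambda\le1-\nu/\Lambda\,.
\end{equation}
Constants $C$, $B_0$, $B_1$, and those implied by $O(\cdot)$, depend only on $\ell$ and $\Lambda$. We replace the components $(\phi,\chi)$ by $(\phi+\chi,\phi-\chi)/\sqrt2$. In this basis
\[
d=-i\tau_3\partial_z+m\tau_1\,,\qquad\|S-\tau_3T\|\le Cm\,.
\]

\subsection{Elimination of the higher Landau levels}

Let $\E$ denote the average with respect to $|\phi_\ell|^2dx_\perp$. Under $\E$, the variable $s$ is distributed as the length of a standard Gaussian vector in $\R^{2\ell+2}$. The averages $a=a_\ell=\E[1/r]$ and $b=b_\ell=\E[r]$ already appear in \cite{DEL2}. We set
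\[
v=v_\ell=a-1/b\,,\qquad\Phi(z)=\int_0^za(y)\,dy\,.
\]

\begin{lemma}\label{av}
One has $0\le v_\ell\le a_\ell\le\min(\sqrt{\pi/2},1/|z|)$, $a_{\ell+1}\le a_\ell$, and
\begin{gather*}
v\le|z|^{-3}\min\big(1,(2\ell+2)z^{-2}\big)\,,\qquad\int_\R v\,dz\le\gamma\,,\qquad\frac1{|z|}-a\le\frac{\ell+1}{|z|^3}\,,\\
\Phi(z)=\log z+\tfrac12(\log2+\gamma_\ell)+o(1)\quad\text{as }z\to+\infty\,.
\end{gather*}
\end{lemma}

\begin{proof}
The bounds on $a$ follow from $|z|^{-1}-s^2/(2|z|^3)\le1/r\le\min(1/s,1/|z|)$ and from the stochastic monotonicity of $s$ in $\ell$. Next,
\[
v=\E\Big[\frac{(r-b)^2}{r\,b^2}\Big]\le|z|^{-3}\operatorname{Var}(r)\,,
\]
and the Gaussian Poincar\'e inequality gives $\operatorname{Var}(r)\le\E[s^2/r^2]$. We have $b\le(z^2+2\ell+2)^{1/2}$ and $\E[\log s^2]=\log2-\gamma_\ell$. Hence
\[
\int_\R v\,dz\le\E\Big[\log\frac{2\ell+2}{s^2}\Big]=\log(\ell+1)+\gamma_\ell\le\gamma\,.
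\]
The last assertion follows from $\Phi(z)=\E[\operatorname{arsinh}(z/s)]$.
\end{proof}

Define $Yf=(r^{-1/2}-r^{1/2}/b)\,f\phi_\ell$. Then $Y^*Y=v$, and $Y$ is defined whenever $v^{1/2}f\in L^2$. For every bounded operator $A$, the Cauchy--Schwarz inequality gives
\begin{equation}\label{Y}
\|Y^*AYf\|_1\le\|v^{1/2}\|_2\,\|A\|\,\|v^{1/2}f\|_2\,,\qquad\|z\,Y^*AYf\|_1\le C\,\|A\|\,\|v^{1/2}f\|_2\,.
\end{equation}
Since $W^{1/2}(Y_0-Y)f=b^{-1}f\phi_\ell$ lies in the range of $\Pi$, we have $SY_0=SY$. The effective potential $\cV=\nu\,Y_0^*(1-\nu S)^{-1}Y_0$ can therefore be written as
\[
\cV=\nu a+\nu^2K\,,\qquad K=Y^*S(1-\nu S)^{-1}Y\,.
\]
By Lemma~\ref{S}, $-2\le S(1-\nu S)^{-1}\le10$. Hence
\begin{equation}\label{sandwich}
\tfrac15\,\nu a\le U_-:=\nu a-2\nu^2v\ \le\ \cV\ \le\ U_+:=\nu a+10\,\nu^2v\le5\nu a\,.
\end{equation}

For an operator $0\le\mathcal U\le Ca$, let $y_n(\mathcal U)=\mu_n\big(\mathcal U^{1/2}(d-E)^{-1}\mathcal U^{1/2}\big)$. The operator in brackets is compact. If $\mathcal U_1\le\mathcal U_2$, then $\mathcal U_1^{1/2}=Q\,\mathcal U_2^{1/2}$ for a contraction $Q$. It follows that $y_n(\mathcal U_1)\le y_n(\mathcal U_2)$.

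\begin{proposition}\label{Fesh}
The numbers $y_n(\cV)-1$ and $\lambda-\lambda_{\ell,n}$ have the same sign. If they vanish, there is a nonzero $f\in H^1(\R,\C^2)$ such that $(d-E-\nu a)f=\nu^2Kf$.
\end{proposition}

\begin{proof}
Let $Y_1=\sqrt\nu\,(1-\nu S)^{-1/2}Y_0$, so that $Y_1^*Y_1=\cV$. By \eqref{split},
\[
1-X_\ell=(1-\nu S)^{1/2}\,\big(1-Y_1(d-E)^{-1}Y_1^*\big)\,(1-\nu S)^{1/2}.
\]
A congruence preserves the negative index and the dimension of the kernel. The first claim now follows from the polar decomposition of $Y_1$ and Proposition~\ref{BS}. If $y_n(\cV)=1$, take a corresponding eigenvector $u$ and put $f=(d-E)^{-1}\cV^{1/2}u$.
\end{proof}

\subsection{Local potentials}

Let $U$ be continuous on $(0,\infty)$, with $0\le U\le C/z$. The function $\eta=\rho\,(e^{i\vartheta},e^{-i\vartheta})$, with $\rho>0$, solves $(d-E-U)\eta=0$ if and only if
\begin{equation}\label{Pr}
\vartheta'=E+U-m\cos2\vartheta\,,\qquad\rho'=-m\rho\sin2\vartheta\,.
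\end{equation}
Let $\omega=\frac12\arccos\lambda\in(0,\frac\pi2)$ and $\kappa=\sqrt{1-\lambda^2}=\sin2\omega$. For $\theta=\vartheta-\omega$, the first equation reads $\theta'=2m\kappa\theta+U+O(\theta^2)$. Its integral form on a half-line far from the origin is solved by contraction. So there is a unique solution $\vartheta_U$ tending to $\omega$ at $+\infty$, and it depends smoothly on parameters. The corresponding $\eta$ decays exponentially. Since Wronskians are constant, it spans the solutions which are square integrable at $+\infty$.

If a dot denotes the derivative in a parameter on which $U$ or $E$ depends, then \eqref{Pr} gives $(\rho^2\dot\vartheta)'=\rho^2(\dot U+\dot E)$. Therefore
\begin{equation}\label{dot}
\dot\vartheta_U(z)=-\int_z^\infty\big(\dot U(y)+\dot E\big)\,\frac{\rho(y)^2}{\rho(z)^2}\,dy\,.
\end{equation}
When $U$ is even and continuous on $\R$, we put $\Theta[U]=\pi-2\,\vartheta_U(0)$.

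\begin{lemma}\label{count}
If $U$ is even and continuous, with $0<U\le Ca$, then $y_n(U)-1$ has the same sign as $\Theta[U]-n\pi$.
\end{lemma}

\begin{proof}
The solution decaying at $-\infty$ is $\tau_1\eta(-z)$. Hence $E$ is an eigenvalue of $d-tU$, necessarily simple, if and only if $\Theta[tU]\in\pi\mathbb Z$. For $t>0$ this is also the condition for $1/t$ to be an eigenvalue of $U^{1/2}(d-E)^{-1}U^{1/2}$. By \eqref{dot}, $t\mapsto\Theta[tU]$ is strictly increasing, and $\Theta[0]=\pi-2\omega\in(0,\pi)$. So $y_n(U)=1/t$ if $\Theta[tU]=n\pi$, and $y_n(U)=0$ if no such $t$ exists.
\end{proof}

The next bound is uniform as $\lambda\to-1$. This is what gives access to the critical fields.

\begin{lemma}\label{sup}
Assume \eqref{range} and $0\le U\le5\nu/z$. If $z_0\ge0$ and $f\in H^1((z_0,\infty),\C^2)$ solves $(d-E-U)f=F$, then
\[
\sup_{z\ge z_0}|f(z)|\le C\Big(|f(z_0)|+\int_{z_0}^\infty(1+y)\,|F(y)|\,dy\Big).
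\]
\end{lemma}

\begin{proof}
Let $j=\langle f,\tau_2f\rangle_{\C^2}$. The equation gives
\[
(|f|^2)'=2mj+2\Re\langle f,i\tau_3F\rangle\,,\qquad j'=2m|f|^2-2(E+U)\langle f,\tau_1f\rangle-2\Re\langle f,\tau_1F\rangle\,.
\]
Let $z_1=\max\big(z_0,5\nu/(m-E)\big)$. By \eqref{range}, $m(z_1-z_0)\le5\Lambda$. Gronwall's lemma gives $|f|\le e^{5\Lambda}(|f(z_0)|+\|F\|_1)$ on $[z_0,z_1]$.

For $z\ge z_1$ we have $|E+U|\le m$, hence $j'\ge-2|f||F|$. Since $j\to0$ at infinity, $j(z)\le2\int_z^\infty|f||F|$. Inserting this in the first identity, we get
\[
|f(z)|^2\le|f(z_1)|^2+\sup|f|\int_{z_1}^\infty(2+4my)\,|F|\,dy\,,
\]
and the lemma follows.
\end{proof}

Let $\vartheta_C$ be the angle $\vartheta_U$ for $U=\nu/z$. We show in the Appendix that
\begin{equation}\label{Coul}
\pi-2\lim_{z\to0}\big(\vartheta_C(z)-\nu\log z\big)+\nu(\log2+\gamma_\ell)=\Theta_\ell(\lambda,\nu,B)\,.
\end{equation}
By \eqref{Pr}, $\rho(y)^2\ge e^{-2m(y-z)}\rho(z)^2$ for $y\ge z$. Thus \eqref{dot} gives $\partial_\lambda\vartheta_C(z)\le-1/2$, and
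\begin{equation}\label{slope}
\partial_\lambda\Theta_\ell\ge1\,.
\end{equation}
By Stirling's formula, $\Theta_\ell$ extends continuously to $\lambda=-1$, with
\begin{equation}\label{edge}
\Theta_\ell(-1,\nu,B)=\nu\log\frac B{2\nu^2}+\nu\gamma_\ell+2\arg\Gamma(1+2i\nu)\,.
\end{equation}

\begin{proposition}\label{local}
Assume \eqref{range}. If $U=\nu a+q$ is even and continuous, with $0\le U\le5\nu/|z|$, then
\[
\Big|\,\Theta[U]-\Theta_\ell(\lambda,\nu,B)-\int_\R q\,dz\,\Big|\le Cm\,\big(\nu+\|zq\|_1\big).
\]
\end{proposition}

\begin{proof}
We apply \eqref{dot} to $U_t=(1-t)\nu/z+tU$, $t\in[0,1]$. By Lemma~\ref{sup}, $\rho_t(y)\le C\rho_t(z)$ for $y\ge z>0$. Then \eqref{Pr} shows that $|\rho_t(y)^2/\rho_t(z)^2-1|\le Cmy$. Integrating in $t$, we obtain
\[
\Big|\,\vartheta_U(z)-\vartheta_C(z)+\int_z^\infty\Big(U-\frac\nu y\Big)dy\,\Big|\le Cm\int_0^\infty y\,\Big|U-\frac\nu y\Big|\,dy\le Cm\,\big(\nu+\|zq\|_1\big).
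\]
By Lemma~\ref{av}, $\int_z^\infty(a-1/y)\,dy=\log z+\frac12(\log2+\gamma_\ell)-\Phi(z)$. Now let $z\to0$ and use \eqref{Coul}.
\end{proof}

\subsection{The phase shift}

In this subsection $\nu\in[-\frac25,\frac25]$ may have either sign. On scalar functions define
\[
k_\nu=Y^*T(1-\nu T)^{-1}Y\,,\qquad\cA_\nu=\nu^2\,e^{-i\nu\Phi}\,k_\nu\,e^{i\nu\Phi}\,.
\]
By \eqref{Y} and Lemmas~\ref{S} and~\ref{av}, $\cA_\nu$ maps $L^\infty(\R)$ to $L^1(\R)$ with norm at most
\[
\varepsilon:=10\,\gamma\,\nu^2<0.93\,.
\]
Hence the equation
\begin{equation}\label{w}
w=1+\frac i2\,\sgn*\,(\cA_\nu w)
\end{equation}
has a unique bounded solution $w_\nu$, and $\|w_\nu\|_\infty\le2$. It satisfies $w_\nu'=i\cA_\nu w_\nu$ and $w_\nu(\pm\infty)=1\pm it_\nu/2$, where $t_\nu=\int\cA_\nu w_\nu$. As $T$ is selfadjoint, $\int\overline{w_\nu}\,\cA_\nu w_\nu$ is real. It follows that $|w_\nu(+\infty)|=|w_\nu(-\infty)|$, that is, $t_\nu$ is real. The \emph{phase shift} is
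\[
\delta_\ell(\nu)=2\arctan(t_\nu/2)\,.
\]
With $\varrho=(1+t_\nu^2/4)^{1/2}\ge1$, we have
\begin{equation}\label{delta}
w_\nu(\pm\infty)=\varrho\,e^{\pm i\delta_\ell(\nu)/2}\,,\qquad|\delta_\ell(\nu)|\le2\varepsilon\,.
\end{equation}

To state the first Taylor coefficient, let $h=(W-a)\,\phi_\ell$, which belongs to the range of $\Pi^c$. For $k\ge1$ let
\[
h_k(z)=\frac{(2k-1)!!}{\sqrt{k!\,\ell!\,(k+\ell)!}}\int_0^\infty\frac{t^{k+\ell}\,e^{-t}}{(2t+z^2)^{k+1/2}}\,dt\,.
\]

\begin{proposition}\label{phase}
The function $\delta_\ell$ is odd and real analytic on $[-\frac25,\frac25]$. As $\nu\to0$, $\delta_\ell(\nu)=c_\ell\,\nu^3+O(\nu^5)$, where
\begin{equation}\label{c}
c_\ell=\int_{\R^3}\frac{|P^{-1}h|^2}{|x|}\,dx+\frac12\sum_{k\ge1}\iint_{\R^2}e^{-\sqrt{2k}\,|z-y|}\,|\Phi(z)-\Phi(y)|\,h_k(z)\,h_k(y)\,dy\,dz>0\,.
\end{equation}
\end{proposition}

\begin{proof}
By Lemma~\ref{av}, $\nu\mapsto v^{1/2}e^{\pm i\nu\Phi}$ is holomorphic with values in $L^2$ for complex $|\nu|<1/2$. So $\cA_\nu:L^\infty\to L^1$ is holomorphic in this disc. Its norm is less than $1$ in a neighbourhood of $[-\frac25,\frac25]$, where $w_\nu$ and $t_\nu$ are therefore holomorphic.

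The reflection $x\mapsto-x$ anticommutes with $P$, commutes with $W$ and $\Pi$, and multiplies $\phi_\ell$ by $(-1)^\ell$. With $Rf(z)=f(-z)$, this gives $Rk_\nu R=-k_{-\nu}$. As $\Phi$ is odd, $R\cA_\nu R=-\cA_{-\nu}$. Then \eqref{w} shows that $w_{-\nu}=Rw_\nu$ and $t_{-\nu}=-t_\nu$.

Since $w_\nu=1+O(\nu^2)$,
\[
\delta_\ell(\nu)=\nu^2\big\langle Ye^{i\nu\Phi},\,T(1-\nu T)^{-1}Ye^{i\nu\Phi}\big\rangle+O(\nu^4)\,.
\]
The even powers of $\nu$ vanish. We have $\Pi^cW^{1/2}Yf=fh$ for $f=1$ and $f=\Phi$, and so the coefficient of $\nu^3$ is
\[
\|TY1\|^2+2\Re\langle Y1,TY(i\Phi)\rangle=\|W^{1/2}P^{-1}h\|^2+2\Re\langle h,P^{-1}(i\Phi h)\rangle\,.
\]

Let $\phi_{\ell,k}$ be the normalization of $L_k^{(\ell)}(s^2/2)\,\phi_\ell$, where $L_k^{(\ell)}$ is the Laguerre polynomial. Then $L^2\phi_{\ell,k}=2k\,\phi_{\ell,k}$. Rodrigues' formula and $k$ integrations by parts give $h=\sum_{k\ge1}h_k\phi_{\ell,k}$. Now $P^{-1}=(-i\sigma_3\partial_z+L)(L^2-\partial_z^2)^{-1}$, and $L$ reverses the spin. The compression of $P^{-1}$ to spinors with spin up is thus diagonal in $k$, with kernel $\frac i2\sgn(z-y)\,e^{-\sqrt{2k}|z-y|}$. Symmetrizing in $(y,z)$ and using that $\Phi$ is increasing, we obtain \eqref{c}. Positivity follows from $h_k>0$.
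\end{proof}

\subsection{Main estimates}

We return to $0<\nu\le2/5$ and write $\delta=\delta_\ell(\nu)$. The first estimate says that the nonlocal term $\nu^2K$ only adds $\delta$ to the phase.

\begin{proposition}\label{match}
Assume \eqref{range} and $B\ge B_1$, with $B_1$ large enough. If $\lambda=\lambda_{\ell,n}(\nu,B)$ for some $n$, then $|\sin(\Theta[\nu a]+\delta)|\le C\nu^2m$.
\end{proposition}

\begin{proof}
Take $f$ from Proposition~\ref{Fesh} and set $F=\nu^2Kf$, $M=\|f\|_\infty$. By \eqref{Y} and by Lemma~\ref{sup}, applied to $f$ and to $\tau_1f(-\cdot)$,
\begin{equation}\label{M}
\|(1+|z|)F\|_1\le C\nu^2M\,,\qquad M\le C\,\big(|f(0)|+\|v^{1/2}f\|_2\big).
\end{equation}

\emph{Step 1: comparison with the massless equation.} Let
\[
g(z)=f(0)+i\tau_3\int_0^ze^{-i\nu\tau_3\Phi}F\,dy\,.
\]
Since $(e^{-i\nu\tau_3\Phi}f)'=i\tau_3e^{-i\nu\tau_3\Phi}\big(F+(E-m\tau_1)f\big)$, we have
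\begin{equation}\label{fg}
|f-e^{i\nu\tau_3\Phi}g|\le2m|z|\,M\,.
\end{equation}
Let $K_0=Y^*\tau_3T(1-\nu\tau_3T)^{-1}Y=\diag(k_\nu,-k_{-\nu})$. Then
\[
g'-i\diag(\cA_\nu,\cA_{-\nu})\,g=i\nu^2\tau_3\,e^{-i\nu\tau_3\Phi}\Big((K-K_0)f+K_0\big(f-e^{i\nu\tau_3\Phi}g\big)\Big).
\]
The right hand side has $L^1$ norm at most $C\nu^2mM$. This follows from \eqref{Y}, \eqref{fg}, $\|S-\tau_3T\|\le Cm$ and $zv^{1/2}\in L^2$. Put $\xi=(\xi_+,\xi_-)=\frac12\big(g(+\infty)+g(-\infty)\big)$, so that $g=\xi+\frac12\sgn*g'$. Comparing with \eqref{w} and using $\varepsilon<1$, we find
\begin{equation}\label{gw}
\|g-(\xi_+w_\nu,\ \xi_-w_{-\nu})\|_\infty\le C\nu^2mM\,.
\end{equation}
Together, \eqref{M}, \eqref{fg} and \eqref{gw} give $M\le C|\xi|+CmM$. For $B_1$ large we conclude that $0<M\le C|\xi|$.

\emph{Step 2: the conditions at infinity.} Let $\eta$ be the decaying solution on $[0,\infty)$ for $U=\nu a$, normalized by $\eta(0)=(e^{i\vartheta_0},e^{-i\vartheta_0})$, where $2\vartheta_0=\pi-\Theta[\nu a]$. By Lemma~\ref{sup}, $|\eta|\le C$. As in \eqref{fg}, it follows that $|\eta-e^{i\nu\tau_3\Phi}\eta(0)|\le Cmz$. Integrating the identity $\langle\eta,\tau_3f\rangle'=i\langle\eta,F\rangle$ over $(0,\infty)$, we get
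\[
\langle\eta(0),\tau_3\,g(+\infty)\rangle=i\int_0^\infty\big\langle e^{i\nu\tau_3\Phi}\eta(0)-\eta,\,F\big\rangle\,dz=O(\nu^2mM)\,.
\]
The same argument on $(-\infty,0)$ gives $\langle\tau_1\eta(0),\tau_3\,g(-\infty)\rangle=O(\nu^2mM)$. Let $\varphi=\vartheta_0-\delta/2$. By \eqref{gw}, \eqref{delta} and the oddness of $\delta_\ell$, these two relations become
\[
\begin{pmatrix}e^{-i\varphi}&-e^{i\varphi}\\e^{i\varphi}&-e^{-i\varphi}\end{pmatrix}\xi=O(\nu^2m\,|\xi|)\,.
\]
The determinant is $2i\sin2\varphi=2i\sin(\Theta[\nu a]+\delta)$. Since $\xi\ne0$, the proof is complete.
\end{proof}

Proposition~\ref{match} locates the levels only modulo $\pi$. The index is supplied by \eqref{sandwich}. Put
\[
\Delta_{\ell,n}(\lambda,\nu,B)=\Theta_\ell(\lambda,\nu,B)+\delta_\ell(\nu)-n\pi\,.
\]

\begin{proposition}\label{key}
There are $B_0$ and $C_0$ such that, for $0<\nu\le2/5$, $B\ge B_0$, $n\ge1$ and $\lambda$ as in \eqref{range},
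\[
\Delta_{\ell,n}>C_0\,\nu m\ \Longrightarrow\ \lambda_{\ell,n}<\lambda\,,\qquad\Delta_{\ell,n}<-C_0\,\nu m\ \Longrightarrow\ \lambda_{\ell,n}>\lambda\,.
\]
\end{proposition}

\begin{proof}
Fix $\lambda$, $\nu$, $n$, and regard $\Delta=\Delta_{\ell,n}$ and $\mu=\mu_n(X_\ell)$ as functions of $B$. Then $\mu$ is continuous, $\mu-1$ has the sign of $\lambda-\lambda_{\ell,n}$, and $\Delta(\theta B)=\Delta(B)+\nu\log\theta$.

By Proposition~\ref{local} and \eqref{delta}, $|\Theta[U_\pm]-n\pi-\Delta|\le3\varepsilon+C_1\nu m$. Using \eqref{sandwich}, the monotonicity of $y_n$, Lemma~\ref{count} and Proposition~\ref{Fesh}, we deduce that
\begin{equation}\label{rough}
|\Delta|>3\varepsilon+C_1\nu m\quad\Longrightarrow\quad\mu-1\text{ has the sign of }\Delta\,.
\end{equation}
Suppose that $\mu=1$ and $B\ge B_1$, with $B_1$ large. Then $|\Delta|\le3\varepsilon+C_1\nu m\le2.9<\pi$. By Propositions~\ref{match} and~\ref{local}, $|\sin\Delta|\le C\nu m$. Hence, for some $C_2\ge C_1$,
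\begin{equation}\label{fine}
B\ge B_1\ \text{ and }\ \mu=1\quad\Longrightarrow\quad|\Delta|\le C_2\,\nu B^{-1/2}.
\end{equation}

Take $B_0=e^8B_1$ and $C_0=e^4C_2$. If $\Delta(B)>C_0\nu m$, then \eqref{fine} shows that $\mu\ne1$ on $[B,\infty)$. By \eqref{rough}, $\mu>1$ for large fields, so $\mu(B)>1$. If $\Delta(B)<-C_0\nu m$, then \eqref{fine} shows that $\mu\ne1$ on $[e^{-8}B,B]$. Since $3\varepsilon\le7\nu$, \eqref{rough} gives $\mu(e^{-8}B)<1$, so $\mu(B)<1$.
\end{proof}

To identify the ground state we need one bound which is uniform in the angular momentum.

\begin{lemma}\label{sector}
There is an absolute constant $\nu_0>0$, and $B_0$ depending only on $\Lambda$, with the following property. If $\nu\le\nu_0$, $B\ge B_0$, \eqref{range} holds and $\Delta_{0,1}(\lambda,\nu,B)\le\nu/2$, then $\lambda_{\ell,1}>\lambda$ for all $\ell\ne0$.
\end{lemma}

\begin{proof}
For $\ell<0$ use Proposition~\ref{BS}. For every $\ell\ge1$, Lemma~\ref{av} and \eqref{sandwich} give
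\[
\cV\le U^\sharp:=\nu a_1+10\,\nu^2\min(a_1,|z|^{-3})\,.
\]
We apply Proposition~\ref{local} with $\ell=1$. Since $\Theta_1=\Theta_0-\nu$ and $|\delta_0|\le2\varepsilon$,
\[
\Theta[U^\sharp]\le\pi+\Delta_{0,1}-\nu+C'\nu^2+C\nu m\,,
\]
with $C'$ absolute. The right hand side is less than $\pi$ for $\nu_0$ small and $B_0$ large. Then $y_1(\cV)\le y_1(U^\sharp)<1$, and Proposition~\ref{Fesh} applies.
\end{proof}

\subsection{Asymptotic results}

Let $\lambda^*_{\ell,n}(\nu,B)=\inf\{\lambda\in(-1,1):\Delta_{\ell,n}(\lambda,\nu,B)>0\}$, with the value $1$ if the set is empty. By \eqref{slope}, $\Delta_{\ell,n}$ has at most one zero in $(-1,1)$. If it has one, that zero is $\lambda^*_{\ell,n}$.

\begin{theorem}\label{levels}
For $\ell\ge0$ and $\Lambda\ge1$ there are $B_0$ and $C$ such that
\[
|\lambda_{\ell,n}(\nu,B)-\lambda^*_{\ell,n}(\nu,B)|\le C\,\nu\,B^{-1/2}
\]
whenever $0<\nu\le2/5$, $B\ge B_0$, $n\ge1$ and $\lambda^*_{\ell,n}\le1-\nu/\Lambda$. If $\nu\le\nu_0$, the estimate for $(\ell,n)=(0,1)$ also holds with $\lambda_1(\nu,B)$ in place of $\lambda_{0,1}$.
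\end{theorem}

\begin{proof}
We use Proposition~\ref{key} with $2\Lambda$ in place of $\Lambda$, at $\lambda_\pm=\lambda^*_{\ell,n}\pm2C_0\nu m$. For $B_0$ large, $\lambda_+\le1-\nu/(2\Lambda)$. By \eqref{slope}, $\Delta_{\ell,n}(\lambda_+)\ge2C_0\nu m$, so $\lambda_{\ell,n}<\lambda_+$. If $\lambda_->-1$, then $\Delta_{\ell,n}(\lambda_-)\le-2C_0\nu m$, so $\lambda_{\ell,n}>\lambda_-$. Otherwise the lower bound is trivial. For the ground state, we have $\lambda_1\le\lambda_{0,1}$, and Lemma~\ref{sector} gives $\lambda_1\ge\lambda_-$.
\end{proof}

By \eqref{edge}, $\Delta_{\ell,n}(-1,\nu,B)=\nu\log(B/B^*_{\ell,n})$, where
\[
B^*_{\ell,n}(\nu)=2\nu^2\exp\Big(-\gamma_\ell+\frac{n\pi-2\arg\Gamma(1+2i\nu)-\delta_\ell(\nu)}\nu\Big).
\]

\begin{theorem}\label{fields}
For $\ell\ge0$ there are $R$ and $C$ such that, if $0<\nu\le2/5$, $n\ge1$ and $n/\nu\ge R$, then
\[
\Big|\log\frac{B_{\ell,n}(\nu)}{B^*_{\ell,n}(\nu)}\Big|\le\frac C\nu\;e^{-n\pi/(2\nu)}.
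\]
In particular $B_{\ell,n+1}(\nu)/B_{\ell,n}(\nu)\to e^{\pi/\nu}$ as $n\to\infty$, for each fixed $\nu\le2/5$.
\end{theorem}

\begin{proof}
Take $\Lambda=1$ and write $B^*=B^*_{\ell,n}$. This number is comparable with $\nu^2e^{n\pi/\nu}$, and is therefore large when $n/\nu$ is large. Let $\sigma=2C_0(B^*)^{-1/2}$ and $B_\pm=e^{\pm\sigma}B^*$. For $R$ large we have $\sigma<1/2$ and $B_-\ge B_0$. Moreover
\[
\Delta_{\ell,n}(-1,\nu,B_\pm)=\pm\nu\sigma\,,\qquad\nu\sigma>C_0\,\nu B_\pm^{-1/2}.
\]
We apply Proposition~\ref{key} for all $\lambda$ close to $-1$. It gives $\lambda_{\ell,n}(\nu,B_+)=-1$ and $\lambda_{\ell,n}(\nu,B_-)>-1$. By Lemma~\ref{scaling}, $B_-\le B_{\ell,n}\le B_+$.
\end{proof}

\begin{theorem}\label{main}
For $\nu$ small enough, $B(\nu)=B_{0,1}(\nu)$. As $\nu\to0$,
\[
\log B(\nu)=\frac\pi\nu+\log(2\nu^2)+G(\nu)+O\big(\nu^{-1}e^{-\pi/(2\nu)}\big),\qquad G(\nu)=-\gamma-\frac{2\arg\Gamma(1+2i\nu)+\delta_0(\nu)}\nu\,.
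\]
The function $G$ is even and real analytic on $[-\frac25,\frac25]$, and
\[
G(\nu)=3\gamma-\big(\tfrac{16}3\,\zeta(3)+c_0\big)\,\nu^2+O(\nu^4)\,,
\]
where $c_0>0$ is given by \eqref{c}.
\end{theorem}

\begin{proof}
Let $B_+$ be as in the previous proof, for $(\ell,n)=(0,1)$. Since $\sigma<1/2$, Lemma~\ref{sector} applies at $B_+$ for some $\lambda>-1$. Thus $\inf_{\ell\ne0}\lambda_{\ell,1}>-1$ at $B_+$. By Lemma~\ref{scaling}, the same is true at all smaller fields. As $\lambda_{0,1}(\nu,B_+)=-1$, we get $B(\nu)=B_{0,1}(\nu)$. The rest follows from Theorem~\ref{fields}, Proposition~\ref{phase} and the expansion $\arg\Gamma(1+iy)=-\gamma y+\zeta(3)y^3/3+O(y^5)$.
\end{proof}

This proves \eqref{new}. Since $B(\nu)$ is finite, nonincreasing and at least $4/5$ by \cite{DEL1}, the ratio $B(\nu)/(\nu^2e^{\pi/\nu})$ lies between two positive constants on the whole interval $(0,1)$. Theorem~\ref{fields} also shows that $B_{\ell,1}(\nu)/B(\nu)\to\exp(1+\frac12+\dots+\frac1\ell)$ as $\nu\to0$.

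We end with the Landau level ansatz of \cite{DEL2}. The field $\BL(\nu)$ is defined like $B(\nu)$, with $J$ restricted to spinors in the lowest Landau level.

\begin{corollary}
For $\nu$ small enough, $1\le\BL(\nu)/B(\nu)\le1+C\nu^2$.
\end{corollary}

\begin{proof}
The lower bound holds by inclusion of the trial spaces. For the upper bound, take $\ell=0$, $\Lambda=1$, $\lambda\in(-1,0]$ and $B\ge e^{C_3\nu^2}B^*_{0,1}(\nu)$, with $C_3$ to be chosen. For small $\nu$ we have $m\le\nu^2$. By Jensen's inequality, the rescaled form $J$ at $g_1(z)\phi_0$ is at most
\[
I[g_1]=\int_\R\Big(\frac{|g_1'|^2}{m+E+\nu/b}+(m-E-\nu a)\,|g_1|^2\Big)dz\,.
\]
Solve $g_1'=(m+E+\nu/b)\,g_2$ and $g_2'=(m-E-\nu a)\,g_1$, with $g_1(0)=1$ and $g_2(0)=0$. The argument $\vartheta$ of $g_1-ig_2$ vanishes at $0$. It solves the first equation of \eqref{Pr} with the even potential $U=\nu a-\nu v\sin^2\vartheta$.

Since $0<U\le\nu a$, we have $|\vartheta(z)|\le C\nu|z|$. Hence $\int\nu v\sin^2\vartheta\,dz\le C\nu^3$. Proposition~\ref{local}, \eqref{slope} and $\delta_0=O(\nu^3)$ give $\Theta[U]\ge\pi+(C_3-C)\nu^3$, which exceeds $\pi$ for $C_3$ large. This means that $\vartheta_U(0)<\vartheta(0)$, and so $\vartheta>\vartheta_U$ on $[0,\infty)$.

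Now $(\vartheta-\vartheta_U)'=2m\sin(\vartheta+\vartheta_U)\sin(\vartheta-\vartheta_U)$ and $\vartheta_U\to\omega\in(0,\frac\pi2)$. If $\vartheta$ stayed below $\pi/2$, the difference would grow exponentially, which is absurd. So the even function $g_1$ vanishes at some $z_1>0$. Its restriction to $[-z_1,z_1]$ satisfies $I=\int(g_1g_2)'\,dz=0$. The ground state energy of the ansatz is therefore at most $\lambda$, for every $\lambda\in(-1,0]$. Hence $\BL\le e^{C_3\nu^2}B^*_{0,1}$, and Theorem~\ref{main} concludes the proof.
\end{proof}

\section*{Appendix: the Coulomb phase}

We prove \eqref{Coul}. The solution by Whittaker functions is classical and is used in \cite{ORS}; we include it in order to fix the branch of the phase.

By \eqref{Pr} with $U=\nu/z$, the function $u=\rho e^{i\vartheta}$ solves $u'=i(E+\nu/z)u-im\bar u$. Write $u=e^{i\omega}p_1+e^{-i\omega}p_2$ with $p_1$, $p_2$ real, and put $t=2m\kappa z$, $\varkappa=\nu\lambda/\kappa$. Then
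\[
t\,\frac{dp_1}{dt}=\Big(\varkappa-\frac t2\Big)p_1+\frac\nu\kappa\,p_2\,,\qquad t\,\frac{dp_2}{dt}=\Big(\frac t2-\varkappa\Big)p_2-\frac\nu\kappa\,p_1\,.
\]
The Whittaker functions $\mathsf W_k=\mathsf W_{k,i\nu}$ are real for real $k$ and $t>0$. They satisfy \cite[Sections 13.14, 13.15]{NIST}
\begin{gather*}
t\,\mathsf W_k'=\big(\tfrac t2-k\big)\mathsf W_k-\mathsf W_{k+1}=\big(k-\tfrac t2\big)\mathsf W_k+\big((k-\tfrac12)^2+\nu^2\big)\mathsf W_{k-1}\,,\\
\mathsf W_k\sim t^ke^{-t/2}\quad(t\to\infty)\,,\qquad t^{-1/2}\,\mathsf W_k=2\Re\frac{\Gamma(-2i\nu)\,t^{i\nu}}{\Gamma(\frac12-k-i\nu)}+O(t)\quad(t\to0)\,.
\end{gather*}
Note that $\varkappa\pm i\nu=(\nu/\kappa)\,e^{\pm2i\omega}$. It follows that $p_1=t^{-1/2}\mathsf W_{\varkappa+1/2}$, $p_2=(\nu/\kappa)\,t^{-1/2}\mathsf W_{\varkappa-1/2}$ is a solution, and that its argument tends to $\omega$ at infinity. As $t\to0$, the terms in $t^{-i\nu}$ cancel and
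\[
u=e^{i\omega}\,\frac{\Gamma(1-2i\nu)}{\Gamma(1-\varkappa-i\nu)}\;t^{i\nu}+O(t)\,.
\]
Hence, modulo $2\pi$,
\[
\lim_{z\to0}\big(\vartheta_C(z)-\nu\log z\big)=\omega+\nu\log(2m\kappa)-\arg\Gamma(1+2i\nu)+\arg\Gamma(1-\varkappa+i\nu)\,.
\]
By \eqref{Pr}, $|(\vartheta_C-\nu\log z)'|\le2m$, so the limit is uniform in $\nu$. At fixed $\lambda$ and $m$, both sides are therefore continuous in $\nu\ge0$, and both equal $\omega$ at $\nu=0$. So they are equal. In view of \eqref{Theta}, this is \eqref{Coul}.

\end{document}
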